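\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hs}{\mathscr{H}}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
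\newtheorem{teo}[deff]{Theorem}
\newtheorem{prop}[deff]{Proposition}

\title[A Short Proof of the Paley--Wiener--Schwartz Theorems]{A Short Proof of the Paley--Wiener--Schwartz Theorems on Quadratic CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Calzi's Paley--Wiener--Schwartz theorems for tempered distributions and Schwartz functions on a quadratic CR manifold, by means of two reproducing formulae with explicit Schwartz kernels.
\end{abstract}
\maketitle

\section{Introduction}

The classical Paley--Wiener--Schwartz theorem (cf.~\cite[Theorem 7.3.1]{Hormander}) describes the tempered distributions on $\R^m$ with spectrum in a compact convex set $K$. They are the restrictions of the entire functions which are bounded by a polynomial times $\ee^{H_K(\Im z)}$, where
\[
H_K(h)\coloneqq\sup_{\lambda\in K}\big(-\langle\lambda,h\rangle\big).
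\]

Now take finite-dimensional vector spaces $E$ over $\C$ and $F$ over $\R$, and a hermitian map $\Phi\colon E\times E\to F_\C$. Write $\Phi(\zeta)$ for $\Phi(\zeta,\zeta)$. The zero set $\cM$ of
\[
\rho\colon E\times F_\C\ni(\zeta,z)\mapsto\Im z-\Phi(\zeta)\in F
\]
is called a quadratic CR manifold, and is a nilpotent Lie group. The main theorem of Calzi~\cite[Theorem 3.3]{Calzi} says that the classical description remains valid for tempered CR distributions on $\cM$, with $\rho$ in place of $\Im z$. It is complemented by a version for Schwartz functions~\cite[Theorem 4.2]{Calzi}, and by the fact that only the part of $K$ in the polar of $\Phi(E)$ matters~\cite[Proposition 5.7]{Calzi}. An $L^2$ theorem on the Heisenberg group had been obtained in~\cite{MPS}. The later papers~\cite{CP1,CP2} quote Calzi's theorem, and we know of no proof other than the original one.

That proof constructs the extension as a distribution on $E\times F_\C$ by the kernel theorem. It then applies the regularity theorem for $\overline\partial$ and identifies the trace on $\cM$ by a limiting argument. The bounds come from Cauchy estimates and from a form of the classical theorem which is uniform over a family of slices. The two complements use, in addition, the representation theory and the Plancherel formula of $\cM$.

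We proceed in the opposite order, and prove regularity on $\cM$ before extending a general distribution. A tempered CR distribution $u$ with spectrum in $K$ satisfies
\[
u=u*k
\]
for an explicit Schwartz function $k$ on the group. This gives at once the smoothness of $u$ and the bounds on all its left-invariant derivatives. The extension is then an absolutely convergent integral, and its restriction $f_h$ to $\rho^{-1}(h)$ is an average of translates of $u$ along one line:
\[
f_h(\zeta,x)=\ee^{H_K(h)}\int_\R\kappa(s)\,\ee^{isH_K(h)}\,u(\zeta,x+sh)\,\dd s,
\]
for a universal $\kappa\in\Sc(\R)$. The required estimate can be read off this formula, with no loss in the polynomial exponent. None of the tools listed above is needed, not even the classical theorem. The two complements then follow from Liouville's theorem and from multiplication by polynomials.

Several ingredients are borrowed. Integrating a CR function against an entire kernel over totally real fibres is the idea behind the Baouendi--Treves formula (cf.~\cite{BT}, and~\cite{BJ} for a global version). Averaging over $E$ against a radial function already occurs in~\cite{Calzi}, after the extension has been built. Truncating an exponential is a standard device for Laplace transforms, and our second formula is in the spirit of the interpolation formulae used to prove Bernstein's inequality (cf.~\cite[Chapter 11]{Boas}). For functions already known to be entire, related bounds are obtained from the Phragm\'en--Lindel\"of principle in~\cite[Section 3]{MPS}; see also~\cite[Theorem 1.7]{CP1}. Finally, we locate the spectrum by the textbook shift of contour.

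Two statements in the version of~\cite{Calzi} to which we refer need a correction. A translation is missing from an inversion formula (Remark~\ref{oss:1}), and one implication for Schwartz functions may fail when $\Phi$ is degenerate. We prove that implication in every case in which it is true (Remark~\ref{oss:2}).

Section~\ref{sec:2} fixes the notation. Section~\ref{sec:3} contains the proof of the main theorem, and Section~\ref{sec:4} deals with Schwartz functions. Section~\ref{sec:5}, on which nothing else depends, translates the latter result into the language of representations used in~\cite{Calzi}.

\section{Preliminaries on Quadratic CR Manifolds}\label{sec:2}

Here we collect the notation and a few standard facts.

\subsection{The Group $\Nc$}

We take $E=\C^n$ and $F=\R^m$, with $\Phi=(\Phi_1,\dots,\Phi_m)$ linear in its first argument. Functions are identified with distributions through Lebesgue measure. The map $(\zeta,x)\mapsto(\zeta,x+i\Phi(\zeta))$ identifies $\cM$ with the group $\Nc\coloneqq E\times F$, whose product is
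\[
(\zeta,x)(\zeta',x')=(\zeta+\zeta',x+x'+2\,\Im\Phi(\zeta,\zeta')).
\]
Thus $g^{-1}=-g$, and the Euclidean norm satisfies
\begin{equation}\label{eq:weight}
1+\abs{gg'}\le C(1+\abs g)(1+\abs{g'}).
\end{equation}

For $u\in\Sc'(\Nc)$ and $\phi\in\Sc(\Nc)$, the convolutions
\[
(u*\phi)(g)=\langle u,g'\mapsto\phi(g'^{-1}g)\rangle,\qquad(\phi*u)(g)=\langle u,g'\mapsto\phi(gg'^{-1})\rangle
\]
are smooth, and each of their derivatives is polynomially bounded. For every left-invariant differential operator $X$ we have $X(u*\phi)=u*X\phi$. Moreover,
\begin{equation}\label{eq:growth}
\abs{(u*\phi)(g)}\le C_{u,\phi}(1+\abs g)^{2r},\qquad\text{with $r$ depending only on $u$.}
\end{equation}
Indeed, choose $r$ so that $u$ is continuous for the norm $\max_{\abs\alpha\le r}\sup\,(1+\abs{\,\cdot\,})^r\abs{\partial^\alpha\phi}$. The weight contributes a factor $(1+\abs g)^r$ by~\eqref{eq:weight}. So do the derivatives, since $g'\mapsto g'^{-1}g$ is affine with linear part $O(1+\abs g)$.

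\subsection{CR Distributions}

A distribution on $\Nc$ is CR if it is annihilated by the left-invariant vector fields
\[
\overline{Z_v}=\overline\partial_v-i\sum_{j=1}^m\Phi_j(\zeta,v)\,\partial_{x_j}\qquad(v\in E),
\]
where $\overline\partial_v=\frac12(\partial_v+i\partial_{iv})$ acts on $\zeta$. For a function $f$ on $E\times F_\C$ and $h\in F$, put
\[
f_h(\zeta,x)\coloneqq f(\zeta,x+i\Phi(\zeta)+ih).
\]
If $f$ is entire, then $f_0$ is CR, because $\overline{Z_v}$ annihilates $\zeta$ and $x+i\Phi(\zeta)$. Also, $f_0$ determines $f$, because an entire function on $F_\C$ is determined by its values on a translate of $F$.

\subsection{The Fourier Transform on $F$}

Let $\Fc_F$ be the Fourier transform on $F$, with kernel $\ee^{-i\langle\lambda,x\rangle}$; each $\lambda\in F'$ is extended to $F_\C$ by complex linearity. For $u\in\Sc'(\Nc)$, we write $\widehat u\in\Sc'(E\times F')$ for the transform in the variable $x$. We say that $u$ has \emph{spectrum in} a closed set $K\subseteq F'$ if $\widehat u$ is supported in $E\times K$. Left translations preserve this property, since they translate $\widehat u$ in $\zeta$ and multiply it by a smooth function.

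If $u$ is continuous and polynomially bounded, then it has spectrum in $K$ if and only if $\Fc_F[u(\zeta,\,\cdot\,)]$ is supported in $K$ for every $\zeta$. To see this, test $\widehat u$ on tensor products and use the continuity of $\zeta\mapsto u(\zeta,\,\cdot\,)\in\Sc'(F)$.

For $a\in C^\infty_c(F')$, consider the entire function
\[
a^\vee(z)\coloneqq\frac1{(2\pi)^m}\int_{F'}a(\lambda)\,\ee^{i\langle\lambda,z\rangle}\,\dd\lambda.
\]
The Fourier transform of $a^\vee(\,\cdot\,+ih)$ is $a\,\ee^{-\langle\,\cdot\,,h\rangle}$. Since $z^\alpha a^\vee=((i\partial)^\alpha a)^\vee$, we have
\begin{equation}\label{eq:test}
\abs{a^\vee(z)}\le C_M(1+\abs z)^{-M}\,\ee^{H_{\supp a}(\Im z)}\qquad\text{for every $M\in\N$.}
\end{equation}
The derivatives of $a^\vee$ are functions of the same form.

\section{The General Paley--Wiener--Schwartz Theorem}\label{sec:3}

This section contains the proof of~\cite[Theorem 3.3]{Calzi} and a first consequence.

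\begin{deff}
For a compact $K\subseteq F'$, let $\widetilde\Oc_K(\Nc)$ be the space of tempered CR distributions with spectrum in $K$. Let $\Oc_K(\Nc)$ consist of its smooth elements $u$ for which there is a single exponent $r$ such that $(1+\abs{\,\cdot\,})^{-r}Xu$ is bounded for every left-invariant differential operator $X$.
\end{deff}

Note that $\widetilde\Oc_K(\Nc)$ is a closed, left-invariant subspace of $\Sc'(\Nc)$.

\begin{teo}\label{teo:main}
Let $K\subseteq F'$ be compact and convex. Then $\widetilde\Oc_K(\Nc)=\Oc_K(\Nc)$, and $f\mapsto f_0$ is a bijection onto this space from the space of the $f\in\Hol(E\times F_\C)$ which satisfy
\begin{equation}\label{eq:PW}
\abs{f(\zeta,z)}\le C(1+\abs\zeta^2+\abs z)^N\ee^{H_K(\rho(\zeta,z))}
\end{equation}
on $E\times F_\C$ for some $C,N\ge0$. For such an $f$, one may take in~\eqref{eq:PW} any $N\ge0$ for which $(1+\abs\zeta^2+\abs x)^{-N}f_0(\zeta,x)$ is bounded. Furthermore,
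\begin{equation}\label{eq:inv}
f(\zeta,z)=\frac1{(2\pi)^m}\big\langle\Fc_F[f_0(\zeta,\,\cdot\,)],\ee^{i\langle\,\cdot\,,z-i\Phi(\zeta)\rangle}\big\rangle.
\end{equation}
\end{teo}

\begin{proof}
All the spaces are zero if $K=\emptyset$, so let $K\ne\emptyset$. Fix $\chi\in C^\infty_c(F')$ equal to $1$ near $K$, and set $\psi\coloneqq\chi^\vee$.

\textsc{Step I.} Suppose first that $u\in\widetilde\Oc_K(\Nc)$ is smooth, and that $u$ and its first derivatives are polynomially bounded. Define
\begin{equation}\label{eq:ext}
f(\zeta,z)\coloneqq\int_Fu(\zeta,x)\,\psi(z-x-i\Phi(\zeta))\,\dd x.
\end{equation}
By~\eqref{eq:test} we may differentiate under the integral sign, so $f$ is of class $C^1$ and holomorphic in $z$. For fixed $z$, the integrand $I(\zeta,x)$ is a product of two CR functions, hence is CR. Therefore
\[
\overline\partial_vf(\zeta,z)=i\sum_j\Phi_j(\zeta,v)\int_F\partial_{x_j}I(\zeta,x)\,\dd x=0,
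\]
and $f$ is entire. Since $f_h$ is the convolution of $u$ with $\psi(\,\cdot\,+ih)$ in the variable $x$,
\begin{equation}\label{eq:mult}
\widehat{f_h}=\chi(\lambda)\,\ee^{-\langle\lambda,h\rangle}\,\widehat u.
\end{equation}
In particular, $f_0=u$.

\textsc{Step II.} We show that the assumptions of \textsc{Step I} always hold. Take a radial $\eta\in C^\infty_c(E)$ with integral $1$, and set
\[
k(\zeta,x)\coloneqq\eta(\zeta)\,\psi(x-i\Phi(\zeta)).
\]
Then $k\in\Sc(\Nc)$ by~\eqref{eq:test}. For $u$ and $f$ as in \textsc{Step I}, the mean value property of $f(\,\cdot\,,0)$ and~\eqref{eq:ext} give
\[
u(0,0)=f(0,0)=\int_E\eta(\zeta)f(\zeta,0)\,\dd\zeta=\int_\Nc u(g)\,k(g^{-1})\,\dd g.
\]
Applying this to the left translates of $u$, we obtain
\begin{equation}\label{eq:rep}
u=u*k.
\end{equation}

Now let $u\in\widetilde\Oc_K(\Nc)$ be arbitrary, and let $(\phi_j)$ be an approximate identity in $C^\infty_c(\Nc)$. Each $\phi_j*u$ is an average of left translates of $u$, so it lies in $\widetilde\Oc_K(\Nc)$, and it has the regularity required in \textsc{Step I}. Thus
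\[
\phi_j*u=(\phi_j*u)*k=\phi_j*(u*k).
\]
Letting $j\to\infty$, we get~\eqref{eq:rep} for $u$. Hence $u$ is smooth and $Xu=u*Xk$ for every left-invariant $X$. By~\eqref{eq:growth}, $u\in\Oc_K(\Nc)$, and \textsc{Step I} provides an entire $f$ with $f_0=u$.

\textsc{Step III.} We estimate $f$. Choose $\theta\in\Sc(\R)$ with $\theta(t)=\ee^{-t}$ for $t\ge-1$, and write $\theta(t)=\int_\R\kappa(s)\ee^{ist}\,\dd s$ with $\kappa\in\Sc(\R)$. Fix $h\in F$ and put $c\coloneqq H_K(h)$. Since $\langle\lambda,h\rangle+c\ge0$ on $K$, for $\lambda$ near $K$ we have
\[
\chi(\lambda)\,\ee^{-\langle\lambda,h\rangle}=\ee^c\,\theta(\langle\lambda,h\rangle+c)=\ee^c\int_\R\kappa(s)\,\ee^{isc}\,\ee^{i\langle\lambda,sh\rangle}\,\dd s.
\]
Multiplying $\widehat u$ by $\ee^{i\langle\lambda,sh\rangle}$ amounts to replacing $x$ by $x+sh$ in $u$. So~\eqref{eq:mult} becomes
\[
f_h(\zeta,x)=\ee^{c}\int_\R\kappa(s)\,\ee^{isc}\,u(\zeta,x+sh)\,\dd s.
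\]
By \textsc{Step II}, $\abs{u(\zeta,x)}\le C(1+\abs\zeta^2+\abs x)^N$ for some $C,N\ge0$. For any such pair,
\[
\abs{f_h(\zeta,x)}\le C\,\ee^{H_K(h)}(1+\abs\zeta^2+\abs x+\abs h)^N\int_\R\abs{\kappa(s)}(1+\abs s)^N\,\dd s.
\]
This gives~\eqref{eq:PW}: if $z=x+i\Phi(\zeta)+ih$, then $h=\rho(\zeta,z)$ and $\abs x+\abs h\le2\abs z+\abs{\Phi(\zeta)}$. Formula~\eqref{eq:inv} holds for $z\in F+i\Phi(\zeta)$ by Fourier inversion, and then for all $z$ because both sides are entire in $z$.

\textsc{Step IV.} Conversely, let $f$ be entire and satisfy~\eqref{eq:PW}. Then $f_0$ is CR, is polynomially bounded, and determines $f$. It remains to locate its spectrum. Fix $\zeta$ and set $G(z)\coloneqq f(\zeta,z+i\Phi(\zeta))$, so that $\abs{G(z)}\le C_\zeta(1+\abs z)^N\ee^{H_K(\Im z)}$. Take $h\in F$, and $a\in C^\infty_c(F')$ supported in the half-space $\{\lambda\colon\langle\lambda,h\rangle<-H_K(h)\}$. For $t>0$, Cauchy's theorem and~\eqref{eq:test} give
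\[
\frac{\langle\Fc_F[f_0(\zeta,\,\cdot\,)],a\rangle}{(2\pi)^m}=\int_FG(x+ith)\,a^\vee(-x-ith)\,\dd x=O\big(\ee^{t(H_K(h)+H_{\supp a}(-h))}\big).
\]
The right-hand side tends to $0$ as $t\to+\infty$. Since these half-spaces cover the complement of $K$, we conclude that $f_0\in\widetilde\Oc_K(\Nc)$.
\end{proof}

\begin{oss}\label{oss:1}
In~\cite[Theorem 3.3]{Calzi}, formula~\eqref{eq:inv} is printed with $z$ in place of $z-i\Phi(\zeta)$. This is a misprint: the right-hand side would then equal $f(\zeta,z+i\Phi(\zeta))$.
\end{oss}

We next show that spectra always lie in the closed convex cone
\[
\Pc\coloneqq\{\lambda\in F'\colon\langle\lambda,\Phi(v)\rangle\ge0\text{ for all }v\in E\}.
\]
The complex lines used below are those which carry the usual analytic discs of a quadric (cf.~\cite[Chapter 15]{Boggess}).

\begin{prop}\label{prop:cone}
For every compact $K\subseteq F'$, one has $\Oc_K(\Nc)=\Oc_{K\cap\Pc}(\Nc)$.
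\end{prop}

\begin{proof}
Take $u\in\Oc_K(\Nc)$ and $\lambda_0\notin\Pc$. There are $v\in E$ and a closed ball $B$ centred at $\lambda_0$ such that $c\coloneqq\max_{\lambda\in B}\langle\lambda,\Phi(v)\rangle<0$. Let $a\in C^\infty_c(F')$ be supported in $B$. The convolution of $u$ with $a^\vee$ in the variable $x$ belongs to $\widetilde\Oc_B(\Nc)$; let $f$ be its entire extension. For $(\zeta,z)\in\cM$, consider the complex line
\[
p(w)\coloneqq(\zeta+wv,\,z+2iw\Phi(v,\zeta))\qquad(w\in\C).
\]
Since $\rho(p(w))=-\abs w^2\Phi(v)$, Theorem~\ref{teo:main} bounds $\abs{f(p(w))}$ by a polynomial in $\abs w$ times $\ee^{c\abs w^2}$. By Liouville's theorem, $f(\zeta,z)=f(p(0))=0$. Thus $a\widehat u=\widehat{f_0}=0$, and $\widehat u$ vanishes near $E\times\{\lambda_0\}$.
\end{proof}

\section{The Paley--Wiener Theorem for Schwartz Functions}\label{sec:4}

We now deduce~\cite[Theorem 4.2]{Calzi}. Put
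\[
\Lambda_+\coloneqq\{\lambda\in F'\colon\langle\lambda,\Phi(v)\rangle>0\text{ for all }v\in E\setminus\{0\}\},
\]
and recall that $\Phi$ is non-degenerate if $\Phi(v,\,\cdot\,)=0$ only for $v=0$.

\begin{deff}
For a compact $K\subseteq F'$, set $\Sc_K(\Nc)\coloneqq\Sc(\Nc)\cap\Oc_K(\Nc)$.
\end{deff}

Section~\ref{sec:5} compares this definition with the one given in~\cite{Calzi}.

\begin{teo}\label{teo:S}
Let $K\subseteq F'$ be compact and convex. Every $\phi\in\Sc_K(\Nc)$ equals $f_0$ for a unique entire $f$, and
\begin{equation}\label{eq:strong}
\abs{f(\zeta,z)}\le C_N(1+\abs\zeta^2+\abs z)^{-N}\ee^{H_K(\rho(\zeta,z))}\qquad\text{for every $N\in\N$.}
\end{equation}
Conversely, suppose that $\Phi$ is non-degenerate or that $K\cap\Pc$ has empty interior. If $f$ is entire and
\begin{equation}\label{eq:weak}
\abs{f(\zeta,z)}\le C_N(1+\abs z)^{-N}\ee^{H_K(\rho(\zeta,z))}\qquad\text{for every $N\in\N$,}
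\end{equation}
then $f_0\in\Sc_{K\cap\overline{\Lambda_+}}(\Nc)$.
\end{teo}

\begin{proof}
Let $f$ be the extension of $\phi$ given by Theorem~\ref{teo:main}, and let $Q$ be a holomorphic polynomial on $E\times F_\C$. Then $(Qf)_0=Q_0\phi$ is bounded and CR. It has spectrum in $K$, since the polynomial $Q_0$ acts on $\widehat\phi$ as a differential operator. Its only entire extension is $Qf$, so Theorem~\ref{teo:main} with $N=0$ gives $\abs{Qf}\le C_Q\,\ee^{H_K\circ\rho}$. Letting $Q$ run through the monomials, we obtain~\eqref{eq:strong}.

Now assume~\eqref{eq:weak}. By Theorem~\ref{teo:main} and Proposition~\ref{prop:cone}, $f_0\in\Oc_{K\cap\Pc}(\Nc)$. Each $f_0(\zeta,\,\cdot\,)$ is integrable, so its Fourier transform is continuous. Hence $f_0=0$ if $K\cap\Pc$ has empty interior.

Otherwise, $\Phi$ is non-degenerate and $\Pc$ has an interior point $\lambda_0$. Suppose that $\langle\lambda_0,\Phi(v)\rangle=0$. The linear form $\langle\,\cdot\,,\Phi(v)\rangle$ then has a local minimum, so $\Phi(v)=0$. By the Cauchy--Schwarz inequality, $\langle\lambda,\Phi(v,\,\cdot\,)\rangle=0$ for all $\lambda\in\Pc$. Since $\Pc$ spans $F'$, this forces $v=0$. Thus $\lambda_0\in\Lambda_+$.

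It follows that $\Pc=\overline{\Lambda_+}$, because $\Pc+\varepsilon\lambda_0\subseteq\Lambda_+$ for $\varepsilon>0$. It also follows that $\abs{\Phi(\zeta)}\ge c\abs\zeta^2$ for some $c>0$, so that $f_0$ decreases rapidly on $\Nc$ by~\eqref{eq:weak}. By~\eqref{eq:rep} and~\eqref{eq:weight}, so does $Xf_0=f_0*Xk$ for every left-invariant $X$. Hence $f_0\in\Sc(\Nc)$.
\end{proof}

\begin{oss}\label{oss:2}
The hypothesis of the converse is absent from~\cite[Theorem 4.2]{Calzi}, but it is necessary. If it fails, take a non-zero $a\in C^\infty_c(F')$ supported in $K\cap\Pc$, and put $f(\zeta,z)\coloneqq a^\vee(z)$. Since $H_{K\cap\Pc}(\Im z)\le H_K(\rho(\zeta,z))$, estimate~\eqref{eq:weak} follows from~\eqref{eq:test}. Yet $f_0$ is non-zero and constant in each direction $v$ with $\Phi(v,\,\cdot\,)=0$, so it is not a Schwartz function. On the other hand, the last lines of the preceding proof show that~\eqref{eq:strong} implies $f_0\in\Sc_K(\Nc)$ for every $\Phi$.
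\end{oss}

\section{Interpretation by the Fourier Transform on $\Nc$}\label{sec:5}

In~\cite{Calzi}, the space $\Sc_K(\Nc)$, for $K\subseteq\overline{\Lambda_+}$, and the inversion formula for its elements are expressed through representations. We recover that formulation. We assume that $\Lambda_+\ne\emptyset$, since otherwise the only space to consider is $\Sc_\emptyset(\Nc)=\{0\}$.

For $\lambda\in F'$, put $\Phi_\lambda\coloneqq\langle\lambda,\Phi\rangle$. Let $\pi_\lambda$ and $P_{\lambda,0}$ be the irreducible unitary representation and the rank-one projector defined in~\cite[Section 2.3]{Calzi}. One has $\pi_\lambda(0,x)=\ee^{-i\langle\lambda,x\rangle}I$, so that
\[
\pi_\lambda(\phi)=\int_E\widehat\phi(\zeta,\lambda)\,\pi_\lambda(\zeta,0)\,\dd\zeta\qquad(\phi\in\Sc(\Nc)).
\]
If $\Phi_\lambda$ is non-degenerate, then $\pi_\lambda(\phi)=0$ implies $\widehat\phi(\,\cdot\,,\lambda)=0$. This is the injectivity of the Weyl transform (cf.~\cite[Theorems 1.30 and 1.50]{Folland}).

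For $\lambda\in\Lambda_+$, the representation acts on the Fock space $\Hs_\lambda=\Hol(E)\cap L^2(\ee^{-2\Phi_\lambda(\omega)}\dd\omega)$ by
\[
\pi_\lambda(\zeta,0)q(\omega)=\ee^{2\Phi_\lambda(\omega,\zeta)-\Phi_\lambda(\zeta)}q(\omega-\zeta),
\]
and $P_{\lambda,0}q$ is the constant $q(0)$. Polynomials are dense in $\Hs_\lambda$, and every $q\in\Hs_\lambda$ satisfies
\begin{equation}\label{eq:Fock}
\int_Eq(\zeta)\,\ee^{2\Phi_\lambda(\omega,\zeta)-2\Phi_\lambda(\zeta)}\,\dd\zeta=c_\lambda q(\omega),\qquad c_\lambda\coloneqq\frac{\pi^n}{2^n\abs{\Pf(\lambda)}},
\end{equation}
where $\abs{\Pf(\lambda)}=\det\Phi_\lambda$ (cf.~\cite[Section 1.6]{Folland}).

\begin{prop}
Let $K\subseteq\overline{\Lambda_+}$ be compact and convex, and let $\phi\in\Sc(\Nc)$. Then $\phi\in\Sc_K(\Nc)$ if and only if
\begin{equation}\label{eq:pi}
\pi_\lambda(\phi)=\mathbf 1_K(\lambda)\,\pi_\lambda(\phi)P_{\lambda,0}\qquad\text{for every $\lambda\in F'$.}
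\end{equation}
In this case, the entire extension of $\phi$ is
\[
f(\zeta,z)=\frac{2^{n-m}}{\pi^{n+m}}\int_K\tr\big(\pi_\lambda(\phi)\pi_\lambda(\zeta,0)^*\big)\,\ee^{\langle\lambda,iz+\Phi(\zeta)\rangle}\abs{\Pf(\lambda)}\,\dd\lambda.
\]
\end{prop}

\begin{proof}
The partial Fourier transform turns $\overline{Z_v}$ into $\overline\partial_v+\Phi_\lambda(\zeta,v)$.

Let $\phi\in\Sc_K(\Nc)$. If $\lambda$ is not interior to $K$, then $\widehat\phi(\,\cdot\,,\lambda)=0$ by continuity, so $\pi_\lambda(\phi)=0$. Otherwise $\lambda\in\Lambda_+$, and $b(\zeta)\coloneqq\ee^{\Phi_\lambda(\zeta)}\widehat\phi(\zeta,\lambda)$ is entire. Its product with any holomorphic polynomial lies in $\Hs_\lambda$. For a polynomial $q$, formula~\eqref{eq:Fock} applied to $b\,q(\omega-\,\cdot\,)$ gives $\pi_\lambda(\phi)q=c_\lambda q(0)\,b$. This proves~\eqref{eq:pi}, and also
\[
\tr\big(\pi_\lambda(\phi)\pi_\lambda(\zeta,0)^*\big)=c_\lambda\,[\pi_\lambda(-\zeta,0)b](0)=c_\lambda\widehat\phi(\zeta,\lambda).
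\]
The formula for $f$ is therefore~\eqref{eq:inv}.

Conversely, assume~\eqref{eq:pi}. The polynomial $\lambda\mapsto\det\Phi_\lambda$ is not identically zero, so $\Phi_\lambda$ is non-degenerate for a dense set of $\lambda$. By injectivity and continuity, $\widehat\phi(\,\cdot\,,\lambda)=0$ unless $\lambda$ is interior to $K$. If $\lambda$ is interior to $K$ and $q$ is a polynomial, an integration by parts in $\zeta$ gives
\[
\pi_\lambda(\overline{Z_v}\phi)\,q=-2\,\pi_\lambda(\phi)\big(\Phi_\lambda(\,\cdot\,,v)\,q\big).
\]
This is zero by~\eqref{eq:pi}, since $\Phi_\lambda(\,\cdot\,,v)\,q$ vanishes at the origin. By injectivity again, the partial Fourier transform of $\overline{Z_v}\phi$ vanishes identically. Thus $\phi$ is CR, and $\phi\in\Sc_K(\Nc)$.
\end{proof}

\end{document}
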